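\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Na}{\mathbb N}
\newcommand{\Za}{\mathbb Z}
\newcommand{\Ra}{\mathbb R}
\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\Op}{{\rm Op}_h}
\newcommand{\un}{{\bf 1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\gS}{\mathfrak S}

\title{\sc On global Strichartz estimates for orthonormal systems and
non~trapping metrics with no rate of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global Strichartz estimates for orthonormal systems, with the optimal
norm on the coefficients and no spectral cutoff, for non~trapping metrics on
$\Ra^d$, $d\geq2$, which tend to the Euclidean one arbitrarily slowly.
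\end{abstract}

\section{Introduction}
Let $G$ be a smooth Riemannian metric on $\Ra^d$, $d\geq 2$, and let $P$ be the
self-adjoint operator $-\Delta_G$ on the $L^2$ space of the Riemannian measure.
The Schr\"odinger equation
$$ (i\partial_t-P)u=0,\qquad u|_{t=0}=u_0, $$
is solved by $u=e^{-itP}u_0$. Its dispersion is commonly measured by the global
Strichartz estimates
\begin{equation}\label{single}
\|e^{-itP}u_0\|_{L^p(\Ra;L^q(\Ra^d))}\leq C\|u_0\|_{L^2},
\end{equation}
where the pair $(p,q)$ is admissible, that is
\begin{equation}\label{adm}
\frac2p+\frac dq=\frac d2,\qquad 2\leq p\leq\infty,\quad 2\leq q<\infty .
\end{equation}
Bouclet and Tzvetkov \cite{BT2} proved \eqref{single} for data without low
frequencies, under two assumptions. The first is that
\begin{equation}\label{nontrap}
G \ \mbox{ is non trapping:}
\end{equation}
every non constant geodesic goes to infinity in both time directions. The second
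is the long range condition
$\partial^\alpha(G-{\rm Id})=O(\scal{x}^{-\nu-|\alpha|})$ for some $\nu>0$. We
keep \eqref{nontrap}, but at infinity we only assume that
\begin{equation}\label{flat}
\forall\,\alpha\in\Na^d,\qquad
\lim_{|x|\to\infty}|x|^{|\alpha|}\,|\partial^\alpha(G(x)-{\rm Id})|=0 .
\end{equation}

A stronger form of dispersion, discovered by Frank, Lewin, Lieb and Seiringer
\cite{FLLS}, concerns the density $\sum_j\lambda_j|e^{-itP}f_j|^2$ of an
orthonormal system $(f_j)$. The estimate \eqref{single} bounds this density by
$\sum|\lambda_j|$, and the problem is to find how much is gained from
orthogonality. For a non increasing sequence $\lambda=(\lambda_j)_{j\geq1}$ of
non negative numbers, we use the Lorentz norms
$$ \|\lambda\|_{\ell^{\beta,r}}=\Big(\sum_{j\geq1}
\big(j^{1/\beta}\lambda_j\big)^r\,j^{-1}\Big)^{1/r}, $$
so that $\ell^{\beta,\beta}=\ell^\beta$. With $q_*=2(d+1)/(d-1)$, we set
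\begin{equation}\label{beta}
(\beta,r)=\left\{\begin{array}{ll}
\big(\frac{2q}{q+2},\frac{\min(p,q)}2\big)&\mbox{if } q<q_*,\\[1mm]
\big(\frac{d+1}{d},1\big)&\mbox{if } q=q_*,\\[1mm]
\big(\frac p2,\frac p2\big)&\mbox{if } q>q_*.
\end{array}\right.
\end{equation}
Our result determines the gain, up to a constant, for every admissible pair and
every sequence.

\begin{theo}\label{main}
Assume \eqref{nontrap} and \eqref{flat}. Let $(p,q)$ satisfy \eqref{adm} and
define $(\beta,r)$ by \eqref{beta}. There is $C>0$ such that, for all non
increasing sequences $\lambda\geq0$,
\begin{equation}\label{ons}
C^{-1}\|\lambda\|_{\ell^{\beta,r}}\leq
\sup_{(f_j)}\Big\|\sum_j\lambda_j|e^{-itP}f_j|^2\Big\|_{L^{p/2}(\Ra;L^{q/2}(\Ra^d))}
\leq C\|\lambda\|_{\ell^{\beta,r}},
\end{equation}
the supremum being taken over all orthonormal systems in $L^2$.
\end{theo}

For $\lambda=(1,0,\ldots)$ this is \eqref{single}, endpoint included, with
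neither the cutoff nor the rate $\nu>0$ of \cite{BT2}. For $N$ orthonormal
solutions it replaces the bound $N$ by $N^{1/\beta}$, where $\beta>1$ as soon as
$2<p<\infty$. It also sharpens \eqref{single} for one solution. By
Lemma~\ref{LP} below, applied to the dyadic spectral components of $u_0$,
$$ \|e^{-itP}u_0\|_{L^p(\Ra;L^q)}\lesssim\Big(\sum_{k\in\Za}
\|\un_{[4^k,4^{k+1})}(P)u_0\|_{L^2}^{2\beta}\Big)^{1/2\beta},\qquad q\neq q_* . $$
This use of orthonormal estimates was observed by Frank and Sabin in the flat case.

Let us compare with earlier work. After Tataru's treatment of small perturbations
\cite{Tata}, the low frequency cutoff in \eqref{single} was removed by Marzuola,
Metcalfe and Tataru \cite{MMT} and, on asymptotically conic manifolds, by Hassell
and Zhang \cite{HaZh} and by Bouclet and Mizutani \cite{BoMi}. The weakest decay
assumption among these is that of \cite{MMT}, where the suprema over dyadic annuli
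of the quantities in \eqref{flat}, for $|\alpha|\leq2$, must be summable. It
excludes, for instance, perturbations of size $1/\log|x|$, which \eqref{flat}
allows. On the other hand, we do not treat the $C^2$ coefficients of \cite{MMT}
or the conic ends of \cite{HaZh,BoMi}.

For orthonormal systems and $G={\rm Id}$, the exponent $2q/(q+2)$ is due to
\cite{FLLS} and to Frank and Sabin \cite{FrSa}. The estimate at $q=q_*$,
conjectured in \cite{FLLS} and false for $d=1$ \cite{BHLNS}, was recently proved
by Hadama and Toyoshima \cite{HaTo} for propagators satisfying the dispersive
hypothesis of Keel and Tao. For the exponent $p/2$, see also \cite{Gong,GHT}. For
variable metrics, the closest result is that of Hoshiya \cite{Hos2} on non
trapping scattering manifolds, whose metrics have a full expansion in powers of
$1/|x|$. It rests on the microlocal dispersive estimates of \cite{HaZh}. As far as
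we know, \eqref{ons} is new already for the long range metrics of \cite{BT2}.

We now outline the proof. Under \eqref{flat} a geodesic need not have an
asymptotic direction, so the usual Isozaki-Kitada phases \cite{IsKi}, which are
close to $x\cdot\xi$, are not available. We flatten the metric very far away and
use the resulting phases $S(x,\xi)$. We have no uniform control on their
dependence on $\xi$. However, $\xi$ is only an integration variable, and
$S(x,\xi)-S(y,\xi)$ obeys uniform bounds as a function of the momentum at $x$.
This gives a parametrix satisfying the dispersive estimate with a loss
$\max(|x|/|y|,|y|/|x|)^\delta$.

Because of this loss, the abstract theorems of \cite{KeTa,HaTo} do not apply.
Moreover, all frequencies must be handled at once, since orthonormal estimates do
not sum over dyadic blocks as \eqref{single} does. We prove an eigenvalue counting
estimate which takes care of both points. The loss only matters for waves passing
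comparatively near the origin, and local smoothing shows that they do not stay
there long. Finally, the errors of the parametrix are factorized into Kato smooth
operators, as in Yafaev's approach to long range scattering \cite{Yafa}, and
removed by triangular truncation. Kato smoothness was used for orthonormal
estimates with potentials in \cite{Hos1}.

Section~2 contains the functional calculus and the smoothing estimates at all
frequencies. In Section~3 we prove the abstract estimate to which the theorem will
be reduced. The parametrix is built in Section~4, and Theorem~\ref{main} is proved
in Section~5.

\section{Functional calculus and smoothing estimates}
Multiplication by $s=(\det G)^{1/4}$ changes $L^q$ norms by bounded factors. We
may therefore regard $P$ as the operator
$$ P=-\partial_jG^{jl}\partial_l+s^{-1}\partial_j(G^{jl}\partial_l s)
\qquad\mbox{on } L^2=L^2(\Ra^d,dx), $$
where $(G^{jl})=G^{-1}$ and repeated indices are summed. We write $L^pL^q$ for
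$L^p(\Ra;L^q(\Ra^d))$.

Fix $\kappa\in C^\infty(\Ra^d;[0,1])$, equal to $0$ for $|x|\leq1$ and to $1$ for
$|x|\geq2$. The metrics $G_n=G+\kappa(x/n)({\rm Id}-G)$ are flat near infinity and
satisfy \eqref{flat} uniformly in $n$. The corresponding operators converge to $P$
on the core $C_0^\infty$, so their unitary groups converge strongly. By Fatou's
lemma, it suffices to prove the upper bound in \eqref{ons} for $G_n$, uniformly
for large $n$. {\it Until that bound is proved, $P$ is associated to $G_n$.}

For $k\in\Za$, let
$$ h=\min(1,2^{-k}),\qquad L=\max(1,2^{-k}),\qquad
{\mathcal D}_kv=L^{-d/2}v(\cdot/L). $$
Then $H={\mathcal D}_k^{-1}4^{-k}P{\mathcal D}_k$ is $h^2$ times the operator
associated to the metric $G_n(L\,\cdot)$, and
\begin{equation}\label{scaling}
e^{-itP}={\mathcal D}_k\,e^{-it'H/h}\,{\mathcal D}_k^{-1},\qquad t=hL^2t' .
\end{equation}
We call $p_2(x,\xi)=G_n^{jl}(Lx)\xi_j\xi_l$ its principal symbol. These metrics
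are uniformly elliptic, have uniform symbol bounds in $|x|\geq1/2$, and satisfy
\eqref{flat} uniformly. {\it All constants below are independent of $k$ and of
large $n$.}

\begin{lemm}\label{LP}
For $\phi\in C_0^\infty((0,\infty))$ and $1<q<\infty$,
$$ \Big\|\Big(\sum_j\Big|\sum_k\phi(4^{-k}P)g_{jk}\Big|^2\Big)^{1/2}\Big\|_{L^q}
\lesssim\Big\|\Big(\sum_{j,k}|g_{jk}|^2\Big)^{1/2}\Big\|_{L^q}. $$
\end{lemm}

\begin{proof}
The heat kernel of $P$ has Gaussian upper bounds depending only on the ellipticity
constants \cite{Aron}. By the Mikhlin type theorem for such operators \cite{DOS},
the sums $\sum_k\pm\bar\phi(4^{-k}P)$ are uniformly bounded on $L^{q'}$.
Khintchine's inequality in the two indices gives the dual of the stated estimate.
\end{proof}

We shall use stationary phase in the following form. Let $\varphi$ be real on a
ball of bounded radius, with uniformly definite Hessian and bounded derivatives of
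orders $2,\ldots,d+2$. For $\mathcal A$ supported in this ball,
\begin{equation}\label{SP}
\Big|\int e^{i\omega\varphi}{\mathcal A}\,d\zeta\Big|\lesssim
|\omega|^{-d/2}\|{\mathcal A}\|_{C^{d+1}},
\end{equation}
however small the ball. Indeed, for $|\omega|\geq1$, $d+1$ integrations by parts
give the factor $(1+|\omega||\nabla\varphi|^2)^{-(d+1)/2}$, and $\nabla\varphi$
can be taken as a new variable.

\begin{lemm}\label{short}
Let $\phi\in C_0^\infty((0,\infty))$. There are $t_0,C>0$ such that, for
$|t|\leq t_0$, the kernel of $\phi(H)e^{-itH/h}$ is bounded by a constant times
\begin{equation}\label{shortbound}
h^{-d}\scal{t/h}^{-d}+|ht|^{-d/2}\,\un_{\{|t|/C\leq|x-y|\leq C|t|\}} .
\end{equation}
\end{lemm}

\begin{proof}
If $h=1$, the kernel is bounded because $e^{-H}$ maps $L^1$ to $L^2$ and $L^2$ to
$L^\infty$. If $h<1$, then $L=1$ and the WKB construction \cite{BGT,BT1} writes
the kernel as
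$$ (2\pi h)^{-d}\int e^{i(\Phi(t,x,\xi)-y\cdot\xi)/h}{\mathcal A}(t,x,\xi,h)\,d\xi+O(1). $$
Here $\mathcal A$ has bounded derivatives and is supported in a fixed annulus in
$\xi$, and all $\xi$ derivatives of $\Phi-x\cdot\xi+tp_2$ are $O(t^2)$. If
$|x-y|\approx|t|$, we apply \eqref{SP} with $\omega=t/h$. Otherwise the gradient
of the phase has size $|x-y|+|t|$ and we integrate by parts.
\end{proof}

In the rest of this section,
\begin{equation}\label{defu}
u(t)=e^{-itH/h}\un_{[1,4)}(H)f,\qquad f\in L^2 .
\end{equation}

\begin{prop}\label{smoothing}
For all $\rho\geq1$,
$\|\scal{x/\rho}^{-1}u\|_{L^2L^2}\lesssim\rho^{1/2}\|f\|$. In particular,
$\|\scal{x}^{-s}u\|_{L^2L^2}\lesssim\|f\|$ for $s>1/2$.
\end{prop}

\begin{proof}
We use Mourre's theorem \cite{Mour,JMP} together with Kato's smoothness criterion
\cite{Kato}. Let $A$ be self-adjoint, with $e^{isA}$ preserving the domain of $H$,
and with $i[H,A]$ and $[[H,A],A]$ bounded relatively to $H$. Suppose that
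$i[H,A]\geq c>0$ on the spectral subspace of $H$ for
$[E_0-\delta_0,E_0+\delta_0]$, for every $E_0\in[1,4]$. Then
\begin{equation}\label{mourre}
\int_\Ra\|\scal{A}^{-1}e^{-itH}\un_{[1,4)}(H)f\|^2dt\leq C\|f\|^2,
\end{equation}
where $C$ depends only on $c$, $\delta_0$ and the relative bounds.

Following \cite{BoBu}, let $A_0=\frac12(\kappa\,x\cdot D+D\cdot x\,\kappa)$. Its
two commutators with $H$ are second order $h$-differential operators with bounded
coefficients supported in $|x|\geq1$. By elliptic regularity they are uniformly
$H$-bounded. By \eqref{flat}, the coefficients of $i[H,A_0]-2H$ tend uniformly to
zero at infinity.

For small $h$, we correct $A_0$ as in \cite{GeMa}. We have
$\{p_2,\kappa\,x\cdot\xi\}\geq p_2$ for large $|x|$. Choose $b_0\geq0$ in
$C_0^\infty(\{\xi\neq0\})$ with $\{p_2,\kappa\,x\cdot\xi\}+b_0\geq1/2$ on
$\{1/2\leq p_2\leq5\}$. Let $\Phi^t$ be the Hamiltonian flow of the metric $G$.
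By \eqref{nontrap} and the convexity of $|x|^2$ along geodesics near infinity,
$b_1=-\int_0^\infty b_0\circ\Phi^tdt$ is smooth and bounded. Its derivative along
the flow is $b_0$. For $R_1$ large, $b=(1-\kappa(x/R_1))b_1\in C_0^\infty$ thus
satisfies $\{p_2,\kappa\,x\cdot\xi+b\}\geq1/4$ on $\{1/2\leq p_2\leq5\}$, for all
large $n$. By G\aa rding's inequality, the above hypotheses hold with
$A=A_0+h^{-1}\Op^w(b)$ if $h\leq h_0$.

For $h>h_0$ we take $A=A_0$. We claim that the lower bound holds with $c=1$ if
$\delta_0$ is small and $n$ is large. If not, there are operators $H_m$ of our
family, with $n\to\infty$, an energy $E_0\in[1,4]$ and unit vectors $v_m$ such that
$$ \|(H_m-E_0)v_m\|\to0,\qquad \scal{i[H_m,A_0]v_m,v_m}<1 . $$
We may assume that $k$ is constant or tends to $-\infty$. The metrics then
converge, boundedly and almost everywhere, to a dilate of $G$ or to ${\rm Id}$.
After division by the fourth root of the determinant, the $v_m$ are bounded in
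the Sobolev space $W^{1,2}$. Any weak limit is an $L^2$ solution of the eigenvalue
equation of the limit metric at a positive energy. It vanishes, since there are no
positive eigenvalues under \eqref{flat} \cite{IkUc,KoTa}. Hence $v_m\to0$ in
$L^2_{\rm loc}$. As $(i[H_m,A_0]-2H_m)v_m$ is bounded in $L^2$ and uniformly small
outside large balls, $\scal{i[H_m,A_0]v_m,v_m}\to2E_0\geq2$, a contradiction.

The hypotheses are unchanged if $A$ is replaced by $A-\mu$, $\mu\in\Ra$. We
integrate the corresponding estimates \eqref{mourre} against
$\scal{h\mu/\rho}^{-2}d\mu$ and rescale time, to get
$\|\scal{hA/\rho}^{-1}u\|^2_{L^2L^2}\lesssim\rho\|f\|^2$. Finally,
$\scal{x/\rho}^{-1}(H+1)^{-1}(hA/\rho+i)$ is uniformly bounded, as one sees by
commuting $A$ with the resolvent. Applying the last estimate to $(H+1)u$ gives the
first assertion. The second follows by summing over dyadic $\rho$.
\end{proof}

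Let $R\geq2$ be large; it will be fixed in Section~5. We denote by $S(m)$ the
class of symbols supported in $\{|x|\geq R,\ 1/2\leq|\xi|\leq3\}$ such that
$|\partial_x^\alpha\partial_\xi^{\alpha'}c|\lesssim\scal{x}^{m-|\alpha|}$, and we
set $\Op(c)=c(x,hD)$. For an operator $T$, we write $T=O(\scal{x}^m)$ if
$\scal{x}^{-m-s}T\scal{x}^s$ is uniformly bounded on $L^2$ for real $s$. Only
finitely many derivatives and a bounded range of $s$, depending on $d$ alone, will
ever be needed, and these definitions are understood in that sense. For
$c\in S(m)$ and $c'\in S(m')$, the standard calculus gives $\Op(c)=O(\scal{x}^m)$
and
\begin{gather*}
\Op(c)\Op(c')=\Op(cc')+O(\scal{x}^{m+m'-1}),\qquad
\Op(c)^*=\Op(\bar c)+O(\scal{x}^{m-1}),\\
ih^{-1}[H,\Op(c)\kappa]=\Op(\{p_2,c\})+O(\scal{x}^{m-2}).
\end{gather*}
The last formula only involves the coefficients of $H$ in $|x|\geq1$.

Write $\cos(x,\xi)=x\cdot\xi/|x||\xi|$. Choose real cutoffs
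$\psi\in C_0^\infty((\frac12,5))$, $\psi_1\in C_0^\infty((\frac13,6))$ and
$\theta_1\in C_0^\infty((-\frac34,\frac34))$, equal to $1$ on
$[\frac34,\frac92]$, $[\frac12,5]$ and $[-\frac12,\frac12]$ respectively. Since
$$ \{p_2,\cos\}=2|\xi|(1-\cos^2)/|x|+o(|\xi|/|x|),\qquad|x|\to\infty, $$
we may define, for large $R$,
$$ c_\perp=\kappa(x/R)\psi_1(p_2)\theta_1(\cos)\{p_2,\cos\}^{1/2}\in S(-1/2),
\qquad e=\kappa(x/2R)^2\big(1-\psi(p_2)^2\big). $$

\begin{lemm}\label{micro}
We have $\|\Op(c_\perp)^*u\|_{L^2L^2}+\|\Op(e)^*u\|_{L^2L^2}\lesssim\|f\|$.
\end{lemm}

\begin{proof}
If $b=\kappa(x/R)^2\psi_1(p_2)^2\int_{-1}^{\cos}\theta_1^2$, then
$\{p_2,b\}-c_\perp^2$ has compact support. Hence
$$ \frac d{dt}\scal{\Op(b)\kappa u,u}=\|\Op(c_\perp)^*u\|^2+O(\|\scal{x}^{-1}u\|^2), $$
and the first bound follows by integration and Proposition~\ref{smoothing}.

Next, take a closed disc containing $[1,4]$ in its interior and meeting $\Ra$
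inside $(\frac34,\frac92)$. For $z$ in this disc,
$(H-\bar z)\Op(e/(p_2-\bar z))=\Op(e)+T_z$, with $\scal{x}T_z$ bounded. We take
adjoints, apply the result to $(H-z)^{-1}u$ and integrate over the boundary
circle. The left hand side is holomorphic in $z$ and contributes zero, so
$$ \Op(e)^*u=\frac1{2i\pi}\oint T_z^*(H-z)^{-1}u\,dz . $$
As $(H-z)^{-1}u$ is again of the form \eqref{defu}, Proposition~\ref{smoothing}
applies.
\end{proof}

\section{Reduction to a dispersive estimate with loss}
Let $U_k(t):{\mathcal H}_k\to L^2$, $k\in\Za$, be operators on Hilbert spaces,
strongly measurable in $t\in\Ra$. Let $K_k(t,s,x,y)$ be the kernel of
$U_k(t)U_k(s)^*$. We call this family {\it $\delta$-dispersive} if there are
measurable functions $\vartheta_k:\Ra^d\to[0,\infty]$ such that, for all $T>0$,
\begin{gather}
\|U_k(t)\|\lesssim1,\qquad
\|\un_{\{\vartheta_k\leq T\}}U_k(t)g\|_{L^2L^2}\lesssim T^{1/2}\|g\|,\label{D1}\\
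\sum_{k\,:\ \vartheta_k(x),\,\vartheta_k(y)>T}|K_k(t,s,x,y)|^2\lesssim
|t-s|^{-d}\Big(\frac{|t-s|}T\Big)^{2\delta},\qquad|t-s|\geq T.\label{D2}
\end{gather}
In the main application, $\vartheta_k(x)=2^{-k}|x|$ is the time that a wave of
frequency $2^k$ spends in the ball of radius $|x|$.

We say that $M(t):{\mathcal H}'\to{\mathcal H}$ is {\it of Kato type} if $M(0)$ is
bounded and
$$ M(t)-M(s)=Y_1^*\un_{[s,t]}Y_2,\qquad s<t, $$
for some Hilbert space $\mathcal K$ and bounded operators
$Y_1:{\mathcal H}\to L^2(\Ra;{\mathcal K})$ and
$Y_2:{\mathcal H}'\to L^2(\Ra;{\mathcal K})$. This property is preserved, with the
same bounds, by direct sums and dilations of time.

\begin{prop}\label{abstract}
Let $(p,q)$ be admissible with $2<p<\infty$. There is $\delta>0$ with the
following property. If $(U_k)$ is $\delta$-dispersive and the
$M_k(t):{\mathcal H}'_k\to{\mathcal H}_k$ are of Kato type uniformly in $k$, then
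$$ \Big\|\sum_j\lambda_j\sum_k|U_k(t)M_k(t)f_{jk}|^2\Big\|_{L^{p/2}L^{q/2}}
\lesssim\|\lambda\|_{\ell^{\beta,r}} $$
for all orthonormal systems $f_j=(f_{jk})_k$ in $\bigoplus{\mathcal H}_k'$.
\end{prop}

The proof is by duality. Let $U=\bigoplus U_k$, which takes values in functions of
$(t,x,k)$. Multiplying $U$ by a constant, we assume that the constants in
\eqref{D1} and \eqref{D2} are $1$. For $V=V(t,x)$, set
$$ A_V=\int_\Ra U(t)^*V(t)U(t)\,dt . $$
We denote by $s_j(T)$ the singular values of $T$, and by $\gS^\gamma$ and
$\gS^{\gamma,\rho}$ the classes where they belong to $\ell^\gamma$ and
$\ell^{\gamma,\rho}$. The number $\cN(\mu,T)$ of those exceeding $\mu$ is the least
rank of an $F$ with $\|T-F\|\leq\mu$. It is additive over orthogonal direct sums,
and
$$ \cN(\mu+\mu',T+T')\leq\cN(\mu,T)+\cN(\mu',T'),\qquad
\cN(\mu\|T'\|,TT')\leq\cN(\mu,T). $$

The next lemma combines a level set argument in the manner of Cwikel \cite{Cwik}
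with the dyadic decomposition in $t-s$ of \cite{KeTa}. A splitting into near and
far parts is also used in \cite{HaTo}, where there is no loss.

\begin{lemm}\label{count}
Let $\gamma\geq2$, $\sigma=\frac d2-1+\frac1\gamma>0$ and $\delta\leq\sigma/8$.
Let $V=\sum_l2^l\un_{E_l}$ be a finite sum, where the $E_l\subset\Ra^{1+d}$ are
bounded and disjoint, with time slices $E_l(t)$. Then
$$ \cN(C,A_V)\leq C\sum_lm_l,\qquad
m_l=2^l\int_\Ra\big(2^{ld/2}|E_l(t)|\big)^\gamma dt, $$
where $C$ depends only on $d$ and $\gamma$.
\end{lemm}

\begin{proof}
Consider the operators $B_l=2^{l/2}\un_{E_l}U$ and
$B_l^T=\un_{\{\vartheta_k(x)>T\}}B_l$, with values in $L^2(\Ra^{1+d}\times\Za)$.
By \eqref{D1}, for any time interval $I$,
\begin{equation}\label{small}
\|B_l-B_l^T\|^2\leq2^lT,\qquad\|\un_IB_l\|^2\leq2^l|I| .
\end{equation}
Let $\tau\geq T$ and $I_i=[i\tau,(i+1)\tau)$. We write
$B^T_{l'}(B_l^T)^*=Q+F$, where
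$$ Q=\sum_{|i-i'|\leq1}\un_{I_i}B^T_{l'}(B_l^T)^*\un_{I_{i'}} $$
is a sum of three block diagonal operators. We first show that
\begin{equation}\label{far}
\|F\|_{\gS^\gamma}\lesssim\big(2^{(l+l')/2}\tau\big)^{-\sigma}(\tau/T)^\delta
(m_lm_{l'})^{1/2\gamma}.
\end{equation}
The times $(t,s)$ occurring in $F$ form a disjoint union of squares $I\times I'$.
Here $I,I'$ belong to the grid of mesh $\rho=2^j\tau$ for some $j\geq0$, their
indices differ by $2$ or $3$, and their parents are adjacent. Put
$e_l(t)=|E_l(t)|$. By \eqref{D2} and H\"older's inequality, the Hilbert-Schmidt
norm of such a block, hence its $\gS^\gamma$ norm, is at most
$$ C2^{(l+l')/2}\rho^{-\sigma}(\rho/T)^\delta
\big(\|e_{l'}\|_{L^\gamma(I)}\|e_l\|_{L^\gamma(I')}\big)^{1/2}. $$
For fixed $j$, the blocks form four direct sums, so their norms add in
$\ell^\gamma$. Since $\|e_l\|_{L^\gamma}=2^{-l(1+\sigma)}m_l^{1/\gamma}$ and
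$\delta<\sigma$, summation over $j$ gives \eqref{far}.

Take $l'=l$ and $T=\tau=2^{-l}\mu^2/9$. Then $\|B_l-B_l^T\|\leq\mu/3$ and
$\|Q\|\leq\mu^2/3$, so that
\begin{equation}\label{onelevel}
\cN(\mu,B_l)\leq\cN(\mu^2/9,F)\lesssim\mu^{-2\gamma(1+\sigma)}m_l,\qquad\mu>0 .
\end{equation}
This also holds for $\un_IB_l$, with the integral in $m_l$ restricted to $I$.

Now let $l'=l+\ell$ with $\ell\geq0$, and choose
$$ \tau=2^{-l-\ell/4},\qquad T=2^{-\ell}\tau,\qquad
\mu_\ell=2^{-\ell\min(1,\sigma)/16}. $$
We have
$$ B_{l'}B_l^*=(B_{l'}-B_{l'}^T)B_l^*+B_{l'}^T(B_l-B_l^T)^*+Q+F . $$
In the first two terms, and in each block of $Q$, one factor has norm at most
$2^{-\ell/8}$ by \eqref{small}. We apply \eqref{onelevel} to the other factor,
with $\mu=2^{\ell/8}\mu_\ell\geq2^{\ell/16}$, and add over the blocks. For the
last term, \eqref{far} gives
$\|F\|_{\gS^\gamma}\lesssim2^{-\ell\sigma/8}(m_lm_{l'})^{1/2\gamma}$. Altogether,
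$$ \cN(6\mu_\ell,B_{l+\ell}B_l^*)\lesssim\mu_\ell\,(m_l+m_{l+\ell}). $$
As the $E_l$ are disjoint, $T_\ell=\sum_lB_{l+\ell}B_l^*$ is an orthogonal direct
sum. Thus $\cN(6\mu_\ell,T_\ell)\lesssim\mu_\ell\sum m_l$. Finally, with
$B=\sum B_l$, the operator $A_V=B^*B$ has the same non zero singular values as
$BB^*=T_0+\sum_{\ell\geq1}(T_\ell+T_\ell^*)$. Since $\sum\mu_\ell<\infty$, the
lemma follows.
\end{proof}

Let $a$ and $b$ be the exponents dual to $p/2$ and $q/2$, so that
$\frac1a+\frac d{2b}=1$. The exponents $(\beta',r')$ dual to \eqref{beta} are
$(2b,\max(a,b))$ if $a<d+1$, $(d+1,\infty)$ if $a=d+1$, and $(a,a)$ if $a>d+1$.

\begin{lemm}\label{schatten}
If $1<a<\infty$ and $\delta$ is small enough, then
$\|A_V\|_{\gS^{\beta',r'}}\lesssim\|V\|_{L^aL^b}$.
\end{lemm}

\begin{proof}
The map $V\mapsto A_V$ is linear and order preserving. By monotone convergence, it
suffices in each case to consider $V$ as in Lemma~\ref{count}.

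\smallskip\noindent$\bullet$ $a=d+1$. With $\gamma=2$ we have
$\sum m_l=\int\sum_l(2^{lb}|E_l(t)|)^2dt\leq\|V\|_{L^aL^b}^{d+1}$. The result
follows by homogeneity.

\smallskip\noindent$\bullet$ $a>d+1$. Then $a/b>2$, and we fix $\gamma>a/b$. For
$j\in\Za$, let $z_{lj}(t)=2^{(l-j)d/2}|E_l(t)|$. We split each $E_l$ according to
whether $z_{lj}(t)\leq1$ or not, and apply Lemma~\ref{count} to the two parts of
$2^{-j}V$, with exponents $\gamma$ and $2$. This gives
$$ \cN(C2^j,A_V)\lesssim\sum_l2^{l-j}\int\min(z_{lj}^2,z_{lj}^\gamma)\,dt . $$
We multiply by $2^{ja}$ and sum over $j$. As $a-1=\frac d2\cdot\frac ab$,
$$ \|A_V\|_{\gS^a}^a\lesssim\int\sum_l\big(2^{lb}|E_l(t)|\big)^{a/b}dt
\leq\|V\|^a_{L^aL^b}. $$

\smallskip\noindent$\bullet$ $a<d+1$. We interpolate the first case with
$\|A_V\|\leq\|V\|_{L^1L^\infty}$. The Lions-Peetre formula \cite{LiPe} states that
$(L^{a_0}(X_0),L^{a_1}(X_1))_{\theta,a}=L^a((X_0,X_1)_{\theta,a})$ when
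$\frac1a=\frac{1-\theta}{a_0}+\frac\theta{a_1}$. It gives
$\|A_V\|_{\gS^{2b,a}}\lesssim\|V\|_{L^a(L^{b,a})}$, which settles the case
$b\leq a$. This includes $a=b=b_0:=(d+2)/2$.

If $b>a$, then $b>b_0$. Let $v(t)=\|V(t)\|_{L^b}$, normalized by $\int v^a=1$. The
part of $V$ where $V\leq\mu v^a$ has $L^1L^\infty$ norm at most $\mu$. Using the
exponent $b_0$ for the other part, we get
$\cN(2\mu,A_V)^{1/2}\lesssim\mu^{-b_0}\iint_{V>\mu v^a}V^{b_0}$. Therefore
$$ \|A_V\|^b_{\gS^{2b,b}}\approx\int_0^\infty\mu^{b}\cN(2\mu,A_V)^{1/2}\frac{d\mu}\mu
\lesssim\int v^{b-a(b-b_0)}dt=1, $$
because $b-a(b-b_0)=a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{abstract}]
Let $V\geq0$ be bounded with compact support, say in $t\geq0$; negative times are
symmetric. Put $M=\bigoplus M_k$, $B=V^{1/2}U$ and
$\tilde Bf=V^{1/2}U(t)M(t)f$. Lemma~\ref{schatten} bounds $B$ in
$\gS=\gS^{2\beta',2r'}$ by $C\|V\|_{L^aL^b}^{1/2}$. If we freeze $M$ at the left
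endpoints of the intervals $I_i=[i\tau,(i+1)\tau)$, then $\tilde B$ becomes
$$ BM(0)+\Big(\sum_{0\leq i'<i}\un_{I_i}BY_1^*\un_{I_{i'}}\Big)Y_2 . $$
By Matsaev's theorem \cite[Chapter III]{GoKr}, block triangular truncation is
bounded on $\gS^\gamma$ for $1<\gamma<\infty$, with a constant depending only on
$\gamma$. By interpolation it is bounded on $\gS$. As $\tau\to0$, the above
operators converge strongly to $\tilde B$, and singular values are lower
semicontinuous under strong limits. Hence
$\|\tilde B\|_\gS\lesssim\|V\|_{L^aL^b}^{1/2}$ and
$$ \sum_j\lambda_j\|\tilde Bf_j\|^2\leq\sum_j\lambda_js_j(\tilde B)^2
\lesssim\|\lambda\|_{\ell^{\beta,r}}\|V\|_{L^aL^b}. $$
The left hand side is the integral of $V$ against the density to be estimated.
\end{proof}

\section{An Isozaki-Kitada parametrix with no rate of decay}
Consider the outgoing regions
\begin{align*}
\Gamma&=\{|x|>R/2,\ 1/3<|\zeta|<4,\ \cos(x,\zeta)>-3/4\},\\
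\Gamma'&=\{|x|\geq R,\ 1/2\leq|\zeta|\leq3,\ \cos(x,\zeta)\geq-1/2\}.
\end{align*}
We fix integers $N\gg N_0\gg d$. Let $\varepsilon$ be a uniform bound for
$|x|^{|\alpha|}|\partial^\alpha(G_n(Lx)-{\rm Id})|$ when $|x|\geq R/100$ and
$|\alpha|\leq N+3$. It is as small as we wish for large $R$. We write
$p_2=|\xi|^2+g$.

Let $(X,Z)(t)$ be the trajectory of $p_2$ starting from $(x,\zeta)\in\Gamma$. As
long as $|X|\geq R/100$, we have $|Z|=|\zeta|(1+O(\varepsilon))$ and
$\frac{d^2}{dt^2}|X|^2=8|\zeta|^2(1+O(\varepsilon))$. The first derivative of
$|X|^2$ at $t=0$ is at least $-(3+O(\varepsilon))|x||\zeta|$. Thus
\begin{equation}\label{escape}
|X(t)|\geq|x|/3,\qquad|X(t)|\approx|x|+t,\qquad t\geq0 .
\end{equation}
The metric being flat near infinity, $Z(t)$ is eventually equal to a smooth
function $\Xi(x,\zeta)$. We shall not estimate $\Xi$, but only the relation between
two points at which it takes the same value. Throughout,
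$$ \Lambda=\max(|x|/|y|,|y|/|x|). $$

\begin{prop}\label{phase}
Let $0<\delta\leq1/2$. There are $C,c_0>0$ such that the following holds for all
large $R$.

\noindent{\rm(i)} The map $(x,\zeta)\mapsto(x,\Xi(x,\zeta))$ is a diffeomorphism
from $\Gamma$ onto an open set. On this set there is a smooth real function $S$
with $\partial_xS(x,\Xi(x,\zeta))=\zeta$ and $p_2(x,\partial_xS)=|\xi|^2$.

\noindent{\rm(ii)} Let $\cO$ be the open set of those $(x,y,\zeta)$, with
$(x,\zeta)\in\Gamma$, for which $\Xi(y,\eta)=\Xi(x,\zeta)$ for some
$(y,\eta)\in\Gamma$. The resulting function $\eta(x,y,\zeta)$ satisfies, for
$|y|\leq2|x|$ and derivatives of order at most $N$,
\begin{equation}\label{eta}
|\partial_x^\alpha\partial_y^{\alpha'}\partial_\zeta^{\alpha''}(\eta-\zeta)|
\leq C\varepsilon\Lambda^\delta|x|^{-|\alpha|}|y|^{-|\alpha'|},\qquad
|(\partial_\zeta\eta)^{-1}|\leq C\Lambda^\delta .
\end{equation}

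\noindent{\rm(iii)} If $(x,y,\zeta)\in\cO$, $|y|\leq|x|$ and
$(x,\zeta),(y,\eta)\in\Gamma'$, then $(x,y',\zeta')\in\cO$ whenever
$|y'-y|/|y|+|\zeta'-\zeta|\leq2c_0\Lambda^{-\delta}$.

\noindent{\rm(iv)} On $\cO$, let $\Psi=S(x,\xi)-S(y,\xi)$ with
$\xi=\Xi(x,\zeta)$. If $|y|\leq2|x|$ and $\zeta$ lies within $c_0$ of the fibre of
$\Gamma'$ over $x$, then
\begin{equation}\label{Psi}
|\partial_\zeta^\alpha(\Psi-(x-y)\cdot\zeta)|\leq C\varepsilon|x-y|^2/|x|,
\qquad|\alpha|<N .
\end{equation}
\end{prop}

\begin{proof}
The argument is a form of Perron's method for stable manifolds. Put
$\theta=\delta/(N+2)$. For a trajectory starting over a point $y$, let
$\tau=t+|y|$ and, for $v=(v_1,v_2):[0,\infty)\to\Ra^{2d}$,
$$ |v|_t=|v_1|/\tau+|v_2|,\qquad{\mathcal L}v=|\dot v_1-2v_2|+\tau|\dot v_2| . $$
Our hypotheses are invariant under dilations, so we may assume $|x|=1$ at the point
where estimates are made.

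\smallskip\noindent{\it Step 1: the Cauchy problem.} The function
$v_0=v_1/\tau-2v_2$ satisfies
$\tau\dot v_0=-v_0+(\dot v_1-2v_2)-2\tau\dot v_2$. Hence
$\tau\frac d{dt}(|v_0|+|v_2|)\leq3{\mathcal L}v$. By \eqref{escape}, solutions of
the linearized flow satisfy ${\mathcal L}v\leq C\varepsilon|v|_t$. For small
$\varepsilon$, Gronwall's lemma then gives
\begin{equation}\label{forward}
|v|_t\leq C(\tau/|y|)^\theta|v|_0 .
\end{equation}
Higher derivatives of the flow satisfy the same differential inequality, with an
extra term bounded by $C\varepsilon$ times products of lower derivatives. By
induction,
\begin{equation}\label{flow}
(1+t)^{-1}|\partial^\gamma_{x,\zeta}X|+|\partial^\gamma_{x,\zeta}Z|
\leq C(1+t)^{|\gamma|\theta},\qquad|\gamma|\leq N .
\end{equation}

\smallskip\noindent{\it Step 2: the two point problem.} For $0\leq\ell\leq N$, let
$$ \omega_\ell=\tau^{-\max(\ell,1)\theta}\ \ \mbox{if }\tau\leq1,\qquad
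\omega_\ell=\tau^{(\ell+1)\theta-1}\ \ \mbox{if }\tau\geq1 . $$
Suppose that $v_1(0)=0$, and that $v_2=\dot v_1=0$ for large $t$. For $A\geq0$ and
small $\varepsilon$, we claim that
\begin{equation}\label{perron}
{\mathcal L}v\leq C\varepsilon(|v|_t+A\omega_\ell)\quad\Longrightarrow\quad
|v|_t\leq C'\varepsilon A\omega_\ell .
\end{equation}
Indeed, $\Theta=\sup_t|v|_t/\omega_\ell$ is finite. Since $\tau^\theta\omega_\ell$
is non increasing and $\tau^{1-\theta}\omega_\ell$ is non decreasing, both
$\int_\tau^\infty\omega_\ell\,d\tau'/\tau'$ and
$\tau^{-1}\int_0^\tau\omega_\ell\,d\tau'$ are at most $\omega_\ell/\theta$.
Integrating $\dot v_2$ from infinity and then $\dot v_1$ from zero, we find
$\Theta\leq C''\varepsilon(\Theta+A)$, whence \eqref{perron}.

Now let $(\tilde X,\tilde Z)$ start from $(y,\eta)\in\Gamma$, with $|y|\leq2$ and
$\Xi(y,\eta)=\Xi(x,\zeta)$. Then $w=(\tilde X-X-y+x,\tilde Z-Z)$ satisfies the
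above boundary conditions, and
\begin{equation}\label{diff}
\dot w_1-2w_2=\partial_\xi g(\tilde X,\tilde Z)-\partial_\xi g(X,Z),\qquad
\dot w_2=\partial_xg(X,Z)-\partial_xg(\tilde X,\tilde Z).
\end{equation}
For $\tau\geq1$ we have $|X|\approx|\tilde X|\approx\tau$, and so
\begin{equation}\label{lip}
|\partial_x^\alpha\partial_\xi^{\alpha'}g(\tilde X,\tilde Z)
-\partial_x^\alpha\partial_\xi^{\alpha'}g(X,Z)|
\leq C\varepsilon\tau^{-|\alpha|}|(\tilde X-X,\tilde Z-Z)|_t .
\end{equation}
This is the mean value theorem if $|\tilde X-X|\leq|X|/2$, and follows by bounding
each term otherwise.

\smallskip\noindent{\it Step 3: proof of {\rm(i)}.} If $y=x$, then \eqref{diff},
\eqref{lip} and \eqref{perron} with $A=0$ give $w=0$. So $\Xi(x,\cdot)$ is
injective. The same argument for the linearized flow shows that $\partial_\zeta\Xi$
is invertible. By homogeneity of $p_2$, one has
$Z\cdot dX=\zeta\cdot dx+t\,dp_2$ at fixed $t$. It follows that
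\begin{equation}\label{defS}
S(x,\Xi(x,\zeta)):=X(t)\cdot\Xi-2t|\Xi|^2,\qquad t\mbox{ large},
\end{equation}
satisfies $\partial_xS=\zeta$. The eikonal equation is the conservation of energy.

\smallskip\noindent{\it Step 4: proof of {\rm(ii)}.} Let $\partial^\gamma$ denote a
derivative in $(x,y,\zeta)$, multiplied by one factor $|y|$ for each derivative in
$y$. We prove by induction on $\ell=|\gamma|\leq N$ that
\begin{equation}\label{west}
|\partial^\gamma w|_t\leq C\varepsilon\omega_\ell .
\end{equation}
The function $\partial^\gamma w$ satisfies the boundary conditions of Step~2. So it
suffices to check that
${\mathcal L}\partial^\gamma w\leq C\varepsilon(|\partial^\gamma w|_t+\omega_\ell)$.
We differentiate \eqref{diff} by the chain rule.

For $\tau\leq1$, we treat the two trajectories separately. The terms in $(X,Z)$
contribute $O(\varepsilon)$. Those in $(\tilde X,\tilde Z)$ contribute
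$C\varepsilon\prod_i|\partial^{\gamma_i}(\tilde X,\tilde Z)|_t$, where
$\gamma_i\neq0$ and $\sum\gamma_i=\gamma$. Since $\tilde X=y+(X-x)+w_1$ and
$\partial^{\gamma_i}(X-x)=O(t)$, each factor is at most
$C+|\partial^{\gamma_i}w|_t$. This is $O(\tau^{-|\gamma_i|\theta})$ if
$\gamma_i\neq\gamma$, which gives the required bound.

For $\tau\geq1$, we subtract the corresponding products for the two trajectories,
one factor at a time, using \eqref{lip}. Each resulting term contains $\varepsilon$
and one difference
$$ |\partial^{\gamma'}(\tilde X-X,\tilde Z-Z)|_t\leq|\partial^{\gamma'}w|_t+C/\tau,
\qquad0\leq\gamma'\leq\gamma . $$
By \eqref{flow} and the induction hypothesis, the other factors contribute
$O(\tau^{(\ell-|\gamma'|)\theta})$. As
$\tau^{(\ell-|\gamma'|)\theta}\omega_{|\gamma'|}=\omega_\ell$, this proves
\eqref{west}.

At $t=0$, \eqref{west} gives the first part of \eqref{eta}. At $t=1$, it gives
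$\partial_\zeta\tilde Z={\rm Id}+O(\varepsilon)$. But
$\partial_\zeta(\tilde X,\tilde Z)$ solves the linearized flow with data
$(0,\partial_\zeta\eta)$, so \eqref{forward} gives the second part.

\smallskip\noindent{\it Step 5: proof of {\rm(iii)} and {\rm(iv)}.} We move along
the segment from $(y,\zeta)$ to $(y',\zeta')$. If $c_0$ is small, \eqref{eta} keeps
both phase space points in a compact subset of $\Gamma$ as long as we stay in
$\cO$. Hence we cannot leave $\cO$, which is (iii).

By \eqref{defS}, $\Psi=(X-\tilde X)\cdot Z$ for large $t$. Since $p_2$ is quadratic
in $\xi$ and $p_2(X,Z)=p_2(\tilde X,\tilde Z)$, one computes
$$ \frac d{dt}(X-\tilde X)\cdot Z=p_2(\tilde X,w_2)
-\big[g(\tilde X,Z)-g(X,Z)-\partial_xg(X,Z)\cdot(\tilde X-X)\big]. $$
By \eqref{west}, there is a constant $\tau_1$ such that $|\tilde X-X|\leq|X|/2$ for
$\tau\geq\tau_1$. By \eqref{flow} and \eqref{west}, the $\zeta$ derivatives of the
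right hand side are $O(\varepsilon\tau^{-\delta})$ for $\tau\leq\tau_1$. Using
Taylor's formula, they are $O(\varepsilon\tau^{\delta-2})$ for $\tau\geq\tau_1$.
Integration in $t$ proves \eqref{Psi} when $|x-y|\geq c_0$. When $|x-y|\leq c_0$,
the segment from $x$ to $y$ stays in $\cO$, by (iii) applied on the diagonal. Then
\eqref{Psi} follows from \eqref{eta}, because $\partial_y\Psi=-\eta$,
$\Psi(x,x,\zeta)=0$ and $\eta(x,x,\zeta)=\zeta$.
\end{proof}

Let $S_+(m)$ consist of the symbols in $S(m)$ supported in $\Gamma'$. We call such
a symbol {\it transverse} if it is supported in $|\cos|\leq1/2$. For $c\in S_+(m)$,
define
$$ J(c)v(x)=(2\pi h)^{-d}\int e^{iS(x,\xi)/h}\,c(x,\partial_xS)\,
|\det\partial_x\partial_\xi S|^{1/2}\,\hat v(\xi/h)\,d\xi, $$
the integrand being extended by zero outside the domain of $S$.

\begin{prop}\label{kernel}
Let $\delta>0$ and let $R$ be large enough. For $c,c'\in S_+(0)$, the kernel
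$K(t,x,y)$ of $J(c)e^{ith\Delta}J(c')^*$ satisfies
\begin{equation}\label{negl}
|K(t,x,y)|\lesssim h^{-d}\big\langle(|x-y|+|t|)/h\big\rangle^{-N_0}
\end{equation}
in each of the following cases:

{\rm(a)} $|x-y|\leq|t|/2$ or $|x-y|\geq12|t|$;

{\rm(b)} $|x|\geq10|y|$ and $c$ is transverse, or $|y|\geq10|x|$ and $c'$ is
transverse;

{\rm(c)} $t\leq-10|y|$.

\noindent When {\rm(a)} fails,
\begin{equation}\label{disp}
|K(t,x,y)|\lesssim\Lambda^\delta|ht|^{-d/2}.
\end{equation}
Moreover, for $c\in S_+(m)$ and $c'\in S_+(m')$,
\begin{gather}
J(c)J(c')^*=\Op(c\overline{c'})+O(\scal{x}^{m+m'-1}),\label{JJ}\\
HJ(c)+J(c)h^2\Delta=-ihJ(\{p_2,c\})+h^2J(\tilde c),\qquad\tilde c\in S_+(m-2).
\label{inter}
\end{gather}
\end{prop}

\begin{proof}
We apply Proposition~\ref{phase} with an exponent $\delta'\ll\min(\delta,1)$. By
taking adjoints, and because (c) implies (a) when $|x|\leq|y|$, we may assume
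$|y|\leq|x|$ in proving \eqref{negl} and \eqref{disp}. The substitution
$\xi=\Xi(x,\zeta)$ gives
$$ K=(2\pi h)^{-d}\int e^{i\varphi/h}{\mathcal A}\,d\zeta,\qquad
\varphi=\Psi-tp_2(x,\zeta),\qquad
{\mathcal A}=c(x,\zeta)\overline{c'(y,\eta)}\,|\det\partial_\zeta\eta|^{1/2}. $$
The amplitude has compact support in the fibre of $\cO$, and its derivatives are
$O(\Lambda^{C\delta'})$ by \eqref{eta}. By \eqref{Psi}, $\varphi$ differs from
$(x-y)\cdot\zeta-t|\zeta|^2$ by $O(\varepsilon(|x-y|+|t|))$, together with its
$\zeta$ derivatives.

In each of the three cases, $|x-y-2t\zeta|\gtrsim|x-y|+|t|$ on the support of
$\mathcal A$. For (b) and (c), this holds because $|x-2t\zeta|\geq(|x|+|t|)/2$.
Integration by parts gives \eqref{negl}, the powers of $\Lambda\leq1+|x-y|/h$ being
absorbed. If (a) fails, the Hessian of $\varphi/t$ is
$-2\,{\rm Id}+O(\varepsilon)$. By (iii), the support of $\mathcal A$ is covered by
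$O(\Lambda^{d\delta'})$ balls of radius $c_0\Lambda^{-\delta'}/2$ on whose doubles
the phase estimates hold. A partition of unity and \eqref{SP} give \eqref{disp}.

Since $J(\scal{x}^mc)=\scal{x}^mJ(c)$, it suffices to prove \eqref{JJ} for
$m=m'=0$. By Schur's test, it is enough to bound the difference of the two kernels
by $C\scal{x}^{-1}h^{-d}\scal{(x-y)/h}^{2-N_0}$. If $|x-y|\geq c_0|x|$, each kernel
obeys this bound. Otherwise, by \eqref{eta} and \eqref{Psi},
$$ {\mathcal A}-(c\overline{c'})(x,\zeta)=O(|x-y|/|x|),\qquad
\Psi-(x-y)\cdot\zeta=O(\varepsilon|x-y|^2/|x|), $$
with their $\zeta$ derivatives. We join the two phases and the two amplitudes by a
linear homotopy and differentiate in its parameter. This produces an amplitude of
size $|x|^{-1}\scal{(x-y)/h}^2$, and non stationary phase gives the bound. In
particular, $J(c)$ is bounded on $L^2$ for $c\in S_+(0)$.

In the coordinates $(x,\xi)$, the Hamiltonian field is
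$\partial_\xi p_2(x,\partial_xS)\cdot\partial_x$ and the invariant Liouville
measure is $|\det\partial_x\partial_\xi S|\,dx\,d\xi$. Thus
$|\det\partial_x\partial_\xi S|^{1/2}$ solves the first transport equation.
Together with the eikonal equation, this gives \eqref{inter}, with
$$ \tilde c(x,\zeta)=h^{-2}H_y\big[c(y,\eta)|\det\partial_\zeta\eta|^{1/2}\big]\big|_{y=x}. $$
This symbol belongs to $S_+(m-2)$ by \eqref{eta}.
\end{proof}

We say that an operator $Y$ is {\it $\Delta$-smooth} if
$\|Ye^{ith\Delta}v\|_{L^2L^2}\lesssim\|v\|$. For a symbol $c$, we write
$c=\sum_jc^{(j)}$ for a smooth dyadic decomposition, with $c^{(j)}$ supported in
$2^{j-1}\leq|x|\leq2^{j+1}$. We also set
${\mathcal R}(c)=J(c_\perp c)-\Op(c_\perp)J(c)$.

\begin{lemm}\label{free}
If $c\in S_+(0)$ and $\rho>0$, then
\begin{equation}\label{freeAH}
\|\un_{\{|x|\leq\rho\}}J(c)e^{ith\Delta}v\|_{L^2L^2}\lesssim\rho^{1/2}\|v\| .
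\end{equation}
If $c\in S_+(-1/2)$ is transverse, then $J(c)$ and $\scal{x}^{3/4}{\mathcal R}(c)$
are $\Delta$-smooth, and
\begin{equation}\label{Rj}
\|\scal{x}^{3/4}{\mathcal R}(c^{(j)})\|\lesssim2^{-3j/4}.
\end{equation}
\end{lemm}

\begin{proof}
By the $TT^*$ argument, the squared norm of $v\mapsto Ye^{ith\Delta}v$ from $L^2$
to $L^2L^2$ is at most $\int\|Ye^{ith\Delta}Y^*\|dt$. If $c,c'\in S_+(0)$ are
supported in $|x|\leq\rho$, case (a) gives
\begin{equation}\label{late}
\|J(c)e^{ith\Delta}J(c')^*\|\lesssim|t|^{-2},\qquad|t|\geq4\rho .
\end{equation}
After inserting a smooth cutoff, this proves \eqref{freeAH} for $\rho\geq R$. For
$\rho<R$ the left hand side vanishes.

Let now $c\in S_+(-1/2)$ be transverse. The operators
$T_j=J(c^{(j)})e^{ith\Delta}$ from $L^2$ to $L^2L^2$ are uniformly bounded by
\eqref{freeAH}. By case (b), $\|T_jT_{j'}^*\|\lesssim2^{-\max(j,j')}$ if
$|j-j'|\geq6$. Hence $\sum\|T_jv\|^2\lesssim\|v\|^2$. The supports of the $T_jv$
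have bounded overlap, so $J(c)$ is $\Delta$-smooth.

The symbols $c'=2^{3j/4}c^{(j)}$ are bounded in $S_+(1/4)$. When
${\mathcal R}(c'){\mathcal R}(c')^*$ is expanded by \eqref{JJ}, the four principal
terms cancel, and what remains is $O(\scal{x}^{-3/2})$. This is \eqref{Rj}.
Moreover, $Y=\scal{x}^{3/4}{\mathcal R}(c^{(j)})$ is a sum of two terms $TJ(c'')$,
with $T$ bounded and $c''\in S_+(0)$ supported in $|x|\leq2^{j+1}$. By \eqref{Rj}
and \eqref{late},
$$ \int\|Ye^{ith\Delta}Y^*\|dt\lesssim2^j2^{-3j/2}+2^{-j}\lesssim2^{-j/2}, $$
and we may sum over $j$.
\end{proof}

\section{Proof of Theorem \ref{main}}
The case $(p,q)=(\infty,2)$ is the conservation of mass, so we assume $p<\infty$.
We take $\delta$ from Proposition~\ref{abstract} if $p>2$, and $\delta=1/8$ if
$p=2$. We then fix $R$ large enough for Sections 2 and 4.

Choose a smooth real function $\theta_+$, equal to $0$ on $[-1,-\frac12]$ and to
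$1$ on $[\frac12,1]$, with $\theta_+(s)^2+\theta_+(-s)^2=1$. Set
$$ \chi_+=\kappa(x/2R)\psi(p_2)\theta_+(\cos),\qquad J_+=J(\chi_+),\qquad
J_-v=\overline{J_+\bar v}. $$
We split the solution \eqref{defu} as
$$ u=J_+J_+^*u+J_-J_-^*u+w . $$
Let $\phi\in C_0^\infty((0,\infty))$ be real and equal to $1$ on $[1,4]$, so that
$u=\phi(H)^2u$. Since $P$ has no kernel, the projections $\un_{[1,4)}(4^{-k}P)$ sum
to the identity. We undo the scaling \eqref{scaling}, sum over $k$, and apply
Lemma~\ref{LP} with $\phi^2$ and with $\phi$. This reduces the upper bound to
estimates on the square functions in $k$ of
\begin{equation}\label{pieces}
J_+J_+^*u,\qquad J_-J_-^*u,\qquad\phi(H)w .
\end{equation}
As $H$ is real, the second term is obtained from the first by conjugation and time
reversal. We do not consider it further.

By \eqref{inter},
$$ E:=h^{-1}(HJ_++J_+h^2\Delta)=-iJ(c_\perp c_1)+J(c_2), $$
where $c_2\in S_+(-2)$ and
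$c_1=\kappa(x/2R)\psi(p_2)\theta_+'(\cos)\{p_2,\cos\}^{1/2}\in S_+(-1/2)$ is
transverse. By \eqref{JJ},
$$ w=\Op(e)^*u+O(\scal{x}^{-1})u,\qquad
(i\partial_t-H/h)J_+J_+^*u=(J_+E^*-EJ_+^*)u=O(\scal{x}^{-1})u . $$
Proposition~\ref{smoothing} and Lemma~\ref{micro} therefore give
\begin{equation}\label{west2}
\|w\|_{L^2L^2}+\|(i\partial_t-H/h)w\|_{L^2L^2}\lesssim\|f\| .
\end{equation}

\medskip\noindent{\bf The upper bound for $p>2$.} It suffices to write the first
and third terms of \eqref{pieces} in the form required by
Proposition~\ref{abstract}.

\smallskip\noindent$\bullet$ We have $J_+J_+^*u(t)=D(t)M(t)f$, with
$$ D(t)=J_+e^{ith\Delta},\qquad M(t)f=e^{-ith\Delta}J_+^*u(t),\qquad
M'(t)f=-ie^{-ith\Delta}E^*u(t). $$
Moreover,
$$ E=-i\,\Op(c_\perp)\cdot J(c_1)
+\scal{x}^{-3/4}\cdot\scal{x}^{3/4}\big(J(c_2)-i{\mathcal R}(c_1)\big). $$
In both products the right factor is $\Delta$-smooth by Lemma~\ref{free}; for
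$c_2$, one sums \eqref{freeAH} over dyadic $\rho$. The adjoint of the left factor
maps $u$ into $L^2L^2$, by Lemma~\ref{micro} and Proposition~\ref{smoothing}. Hence
$M$ is of Kato type.

Let $U_k(t)={\mathcal D}_kD(t/hL^2)$ and $\vartheta_k(x)=2^{-k}|x|$. Since
$hL=2^{-k}$, the bound \eqref{freeAH} gives \eqref{D1}. By \eqref{negl} and
\eqref{disp}, the kernel of $U_k(s+t)U_k(s)^*$ is bounded by a constant times
\begin{equation}\label{original}
2^{kd}\scal{4^kt}^{-d}+\Lambda^\delta|t|^{-d/2}\un_{\{|x-y|\approx2^k|t|\}} .
\end{equation}
The sum over $k$ of the first term is $O(|t|^{-d/2})$. For fixed $(t,x,y)$, the
second term is non zero for boundedly many $k$. For these $k$, if
$\vartheta_k(x),\vartheta_k(y)>T$, then
$$ \Lambda\leq1+\frac{|x-y|}{\min(|x|,|y|)}\lesssim1+\frac{|t|}T . $$
This proves \eqref{D2}.

\smallskip\noindent$\bullet$ For $\phi(H)w$, we localize in time as in
\cite{StTa,BGT}. Let $t_0$ be given by Lemma~\ref{short} for $\phi^2$, and let
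$\chi\in C_0^\infty((-1,2))$ be equal to $1$ on $[0,1]$. For
$(v_m)\in\ell^2(\Za;L^2)$, define
\begin{gather*}
D^0(t)(v_m)_m=\sum_m\un_{[m,m+1)}(t/t_0)\,\phi(H)e^{-itH/h}v_m,\\
M^0(t)f=\big(\chi(t/t_0-m)e^{itH/h}w(t)\big)_m .
\end{gather*}
Then $\phi(H)w(t)=D^0(t)M^0(t)f$. The family $M^0$ is of Kato type, with
$$ Y_1(v_m)_m=\big(\un_{[m-1,m+2]}(t/t_0)v_m\big)_m,\qquad Y_2f=\partial_tM^0(t)f . $$
Here $Y_2$ is bounded by \eqref{west2}. The operator $D^0(t)D^0(s)^*$ vanishes
unless $t$ and $s$ lie in the same interval, and then Lemma~\ref{short} applies.
After rescaling, we get \eqref{original} without the factor $\Lambda^\delta$. So
this family is $\delta$-dispersive with $\vartheta_k=\infty$.

\medskip\noindent{\bf The upper bound for $p=2$.} Here $d\geq3$ and $\beta=r=1$, so
we need only treat one function. By Minkowski's inequality we may also fix $k$. In
the rescaled variables, we must bound \eqref{pieces} by $C\|f\|$ in the norm
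$\|\cdot\|_*=h^{1/2}\|\cdot\|_{L^2L^q}$.

We recall the endpoint theorem of \cite{KeTa}: if $\|T(t)\|\lesssim1$ and
$\|T(t)T(s)^*\|_{L^1\to L^\infty}\lesssim|h(t-s)|^{-d/2}$, then
$\|T(t)v\|_*\lesssim\|v\|$. It applies to $\phi(H)e^{-itH/h}$ on each interval of
length $t_0$. We write each component of $M^0f$ as the integral of its derivative,
use Minkowski's inequality and sum the squares. This gives
$\|\phi(H)w\|_*\lesssim\|Y_2f\|\lesssim\|f\|$.

The same theorem applies to $D_j=\un_{\{2^j\leq|x|<2^{j+1}\}}D$. For $j'\geq j+2$,
\eqref{freeAH} and Proposition~\ref{kernel} bound the space-time operator
$D_{j'}D_j^*$ by
$$ C2^{(j+j')/2}\ \mbox{ on }L^2L^2,\qquad
C2^{j'}(h2^{j'})^{-d/2}2^{\delta(j'-j)}\ \mbox{ from }L^2L^1\mbox{ to }L^2L^\infty . $$
By interpolation, its norm from $L^2L^{q'}$ to $L^2L^q$ is
$O(h^{-1}2^{-c(j'-j)})$, with $c=(d-2-4\delta)/2d>0$. Schur's test then gives
\begin{equation}\label{endhom}
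\|D(t)v\|_*^2\leq\sum_j\|D_j(t)v\|^2_*\lesssim\|v\|^2 .
\end{equation}

As in \cite{BT2}, we now exploit the sign of the time. For $t\leq T$,
$$ J_+J_+^*u(t)=D(t)M(T)f+i\int_t^TJ_+e^{i(t-s)h\Delta}E^*u(s)\,ds . $$
The first term is controlled by \eqref{endhom}, uniformly in $T$. In the second we
write $E=\sum_j(E_j'+E_j'')$, with $E_j'=-iJ(c_\perp c_1^{(j)})$ and
$E''_j=J(c_2^{(j)})$. By case (c), \eqref{negl} applies where
$s-t\geq20\cdot2^j$. For $E_j'$, by cases (a) and (b), it also applies where
$|x|\notin[2^{j-10},2^{j+10}]$. The sum of all these parts of the kernel is bounded
by
$$ Ch^{-d}\scal{(|x-y|+|t-s|)/h}^{-N_0}\scal{y}^{-1}. $$
By Young's inequality, it contributes at most
$C\|\scal{x}^{-1}u\|_{L^2L^2}\lesssim\|f\|$.

In what remains, $0\leq s-t\leq20\cdot2^j$. We cut time into intervals of length
$2^j$ and use \eqref{endhom} with Minkowski's inequality. The terms are then bounded
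in $\|\cdot\|_*$ by $C2^{j/2}\|(E'_j)^*u\|_{L^2L^2}$ and
$C2^{j/2}\|(E''_j)^*u\|_{L^2L^2}$. The latter is $O(2^{-j}\|f\|)$ by
Proposition~\ref{smoothing}, hence summable. The terms coming from $E_j'$ are
supported in $|x|\approx2^j$, so their norms may be summed in $\ell^2$. Since
$J(c_1^{(j)})^*$ has norm $O(2^{-j/2})$ and only sees the annulus $|x|\approx2^j$,
\eqref{Rj} gives
$$ \sum_j2^j\|(E'_j)^*u\|^2_{L^2L^2}\lesssim\|\Op(c_\perp)^*u\|^2_{L^2L^2}
+\|\scal{x}^{-3/4}u\|^2_{L^2L^2}\lesssim\|f\|^2 . $$
Letting $T\to\infty$ completes the proof of the upper bound.

\medskip\noindent{\bf The lower bound.} We return to the metric $G$. As
$|x_0|\to\infty$, the groups associated to $G(\cdot+x_0)$ converge strongly to
$e^{it\Delta}$. By Fatou's lemma, it is enough to consider $G={\rm Id}$, and we may
take $\lambda$ finitely supported. Call ${\mathcal S}(\lambda)$ the supremum in
\eqref{ons}. The examples are adapted from those of \cite{FLLS,BHLNS}.

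Fix a unit vector $v\in L^2$ with $\hat v\geq0$ smooth and supported in
$|\xi|\leq1/10$. Then $|e^{it\Delta}v(x)|\gtrsim1$ for $|t|,|x|\leq1$. The
functions $f_j=e^{-ij\Delta}(e^{ijx_1}v)$ are orthonormal, and
$\|e^{it\Delta}f_j\|_{L^q}\gtrsim1$ for $t\in[j,j+1]$. Thus
${\mathcal S}(\lambda)\gtrsim\|\lambda\|_{\ell^{p/2}}$, which settles $q>q_*$.

Let $q\leq q_*$. Put $n_l=2^{2dl}$ if $q<q_*$, and $n_l=2^{(d+1)l}$ if $q=q_*$, for
$l\geq0$. Given sets $\Omega_l\subset\{(y,\eta):2^l\leq|\eta|<2^{l+1}\}$ of measure
$O(n_l)$, consider
$$ \gamma_l=(2\pi)^{-d}\int_{\Omega_l}\scal{\,\cdot\,,v_{y,\eta}}v_{y,\eta}\,dy\,d\eta,
\qquad v_{y,\eta}(x)=e^{ix\cdot\eta}v(x-y), $$
or any space-time translates of these operators. They satisfy $0\leq\gamma_l\leq1$
and ${\rm tr}\,\gamma_l\lesssim n_l$, and their frequency supports have bounded
overlap. Hence $\gamma=\sum_l\lambda_{n_l}\gamma_l$ satisfies, for all $m$,
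$$ \sum_{j\leq m}s_j(\gamma)\lesssim\sum_{n_l\leq m}n_l\lambda_{n_l}+m\lambda_m
\lesssim\sum_{j\leq m}\lambda_j . $$
For $V\geq0$ in $L^aL^b$, the operator $A_V=\int e^{-it\Delta}V(t)e^{it\Delta}dt$
is compact by Lemma~\ref{schatten}. Summing by parts, and taking its eigenfunctions
as the orthonormal system, we get
$$ {\rm tr}(\gamma A_V)\leq\sum_js_j(\gamma)s_j(A_V)\lesssim\sum_j\lambda_js_j(A_V)
\leq{\mathcal S}(\lambda)\|V\|_{L^aL^b}. $$
By duality,
$\|\sum_l\lambda_{n_l}\varrho_l\|_{L^{p/2}L^{q/2}}\lesssim{\mathcal S}(\lambda)$,
where $\varrho_l$ is any space-time translate of
$\int_{\Omega_l}|e^{it\Delta}v_{y,\eta}|^2dy\,d\eta$. Recall that
$|e^{it\Delta}v_{y,\eta}(x)|\gtrsim1$ if $0\leq t\leq1$ and $|x-y-2t\eta|\leq1$.

If $q<q_*$, we define $\Omega_l$ by the condition $|y|\leq6\cdot2^l$. Then
$\varrho_l\gtrsim2^{ld}$ on $[0,1]\times B(0,2^l)$, and its norm on this set is at
least $cn_l^{1/\beta}$. Separating these sets in time, or in space, bounds the
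$\ell^{p/2}$ and $\ell^{q/2}$ norms of $(n_l^{1/\beta}\lambda_{n_l})_l$ by
$C{\mathcal S}(\lambda)$. The larger of the two is comparable to
$\|\lambda\|_{\ell^{\beta,r}}$.

If $q=q_*$, we define $\Omega_l$ by the condition
$\min_{0\leq t\leq1}|y+2t\eta|\leq2$. Then
$\varrho_l\gtrsim2^{ld}=n_l^{1/\beta}$ on the fixed set $[0,1]\times B(0,1)$. Hence
${\mathcal S}(\lambda)\gtrsim\sum_ln_l^{1/\beta}\lambda_{n_l}
\approx\|\lambda\|_{\ell^{\beta,1}}$. Theorem~\ref{main} is proved. \hfill$\Box$

\end{document}
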